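\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\g}{\mathfrak g}
\newcommand{\ov}{\overline}

\begin{document}

\title[Associative and Lie quotients]{Associative and Lie quotients in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove general forms of two results of Perera and Siles Molina that relate associative and Lie algebras of quotients. If $Q$ is an algebra of quotients of an arbitrary Lie algebra $L$, then the algebra generated by the adjoint operators of $Q$ is a left quotient algebra of the subalgebra preserving $L$. In the other direction, for an arbitrary semiprime associative algebra $A$, we determine exactly which left quotient algebras of $A$ yield algebras of quotients of $A^{(-)}/Z(A)$. We then compute the maximal algebra of quotients of $A^{(-)}/Z(A)$ whenever it is defined. It consists of associative derivations, apart from a module of rank six that occurs precisely in degree $3$ and characteristic $3$, and in degree $4$ and characteristic $2$.
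\end{abstract}

\maketitle

\section*{Introduction}

Algebras of quotients of Lie algebras were introduced by Siles Molina~\cite{msm}, who also showed that a semiprime Lie algebra $L$ has a maximal one, $Q_m(L)$. Perera and Siles Molina~\cite{ps} compared this notion with its associative model in two directions, and we take up both.

Suppose first that $Q$ is an algebra of quotients of a Lie algebra $L$. Let $A(Q)$ be the associative algebra generated by the adjoint operators of $Q$, and let $A_0$ consist of those elements of $A(Q)$ that preserve $L$. For semiprime $L$, it follows from~\cite[Theorem 2.8]{ps} that $A(Q)$ is a left quotient algebra of $A_0$ \cite[Corollary 2.9]{ps}. The argument needs ideals with zero annihilator to be closed under intersections and powers, which fails in general. We remove the hypothesis on $L$ in Theorem~\ref{left}, by means of a lemma on tensor products of cyclic modules. The characterization in~\cite[Theorem 2.8]{ps} cannot be kept as it stands, since both of its implications fail without semiprimeness (Remark~\ref{examples}).

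Suppose next that $A$ is a semiprime associative algebra, with symmetric Martindale algebra of quotients $Q_s(A)$. The main result of~\cite{ps} in this direction, Theorem 2.12, says that $Q^{(-)}/Z(Q)$ is an algebra of quotients of $A^{(-)}/Z(A)$ if $A$ is $2$-torsion free and $A\subseteq Q\subseteq Q_s(A)$. We show in Theorem~\ref{range} that the torsion hypothesis is superfluous and that, for a left quotient algebra $Q$ of $A$, the condition $Q\subseteq Q_s(A)$ is also necessary.

This leaves the larger problem of finding \emph{all} algebras of quotients of $A^{(-)}/Z(A)$, that is, of computing the maximal one. The best result known to us is due to Bre\v sar, Perera, S\'anchez Ortega and Siles Molina~\cite{bpss}. For a \emph{prime} noncommutative algebra of characteristic \emph{different from $2$}, and excluding degree $3$ in characteristic $3$, they identify $Q_m(A^{(-)}/Z(A))$ with the Lie algebra $\Der_m(A)$ of derivations defined on essential ideals of $A$.

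We solve the problem for semiprime algebras over any ring of scalars. Say that an ideal $J$ has \emph{type} $(n,p)$ if $pJ=0$ and $J$ satisfies the standard identity of degree $2n$ but not that of degree $2n-2$. Our main result, Theorem~\ref{main}, asserts that $A^{(-)}/Z(A)$ is semiprime exactly when $A$ has no ideal of type $(2,2)$, and that there is then an exact sequence
\[
0\longrightarrow \Der_m(A/I_Z)\longrightarrow Q_m(A^{(-)}/Z(A))\longrightarrow (eC)^6\longrightarrow 0 .
\]
Here $I_Z$ is the largest central ideal of $A$, $C$ is the extended centroid, and $e\in C$ is the idempotent supporting the ideals of types $(3,3)$ and $(4,2)$.

The prime case is essentially Herstein's problem on Lie derivations of $[A,A]$ modulo its centre. In characteristic different from $2$, this was treated by Beidar and Chebotar~\cite{bc} with functional identities; see also~\cite{bcm}. Proposition~\ref{prime} uses the same method, arranged so that it works in every characteristic. We pass to semiprime algebras with the orthogonal completions of Beidar and Mikhalev~\cite{bmm}, which Golubkov~\cite{gol} has recently realized inside maximal Lie algebras of quotients. The term $(eC)^6$ comes from the known exceptional derivations of $\mathfrak{psl}_3$ and $\mathfrak{psl}_4$.

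\section{Preliminaries}

All algebras are over a commutative unital ring $\Phi$, and associative algebras need not have an identity. We write $X^{(1)}=[X,X]$ and $X^{(k+1)}=[X^{(k)},X^{(k)}]$.

Let $L$ be a subalgebra of a Lie algebra $Q$. Following~\cite{msm}, $Q$ is an \emph{algebra of quotients} of $L$ if for each nonzero $q\in Q$ there is an ideal $I$ of $L$ with $\Ann_L(I)=0$ and $0\neq[I,q]\subseteq L$. Every nonzero $L$-submodule of $Q$ then meets $L$, so that $\Ann_Q(I)=0$ for each ideal $I$ with $\Ann_L(I)=0$. We denote by $A_Q(L)$ the subalgebra of $A(Q)$ generated by the operators $\ad x$ with $x\in L$.

A Lie algebra $L$ is \emph{semiprime} if it has no nonzero abelian ideal. Its essential ideals are then those with zero annihilator. The algebra $Q_m(L)$ consists of the derivations from essential ideals of $L$ into $L$, two of them being identified if they agree on an essential ideal. Every algebra of quotients of $L$ embeds in it~\cite{msm}.

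From now on $A$ is a semiprime associative algebra, $S=Q^l_{\max}(A)$ is its maximal left quotient algebra, and $C=Z(S)$ is its extended centroid. The algebra $Q_s(A)$ consists of those $q\in S$ with $Iq+qI\subseteq A$ for some essential ideal $I$. A bar denotes the image in $S/C$. As $C$ is the centralizer of $A$ in $S$, we have $\ov Q=Q^{(-)}/Z(Q)$ for every subalgebra $Q$ with $A\subseteq Q\subseteq S$. We use the following standard facts; see~\cite[Chapters 2, 3 and 6]{bmm}, and also~\cite{lee} for the extension of derivations.

\begin{enumerate}[(Q1)]\itemsep=1mm
\item $S$ is semiprime and $C$ is von Neumann regular. If $I$ is an essential ideal of $A$, then $S=Q^l_{\max}(I)=Q^l_{\max}(S)$. Left $A$-module maps $I\to S$ are right multiplications by elements of $S$, and derivations $I\to A$ extend uniquely to $S$. A multilinear identity with coefficients in $S$ that holds on $I$ holds on $S$.
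\item Each $X\subseteq S$ has a \emph{support} $E[X]$, the least idempotent of $C$ acting as the identity on $X$. An ideal of $A$ is essential if and only if its support is $1$. For an idempotent $f\in C$, the algebra $fA$ is semiprime, $Q^l_{\max}(fA)=fS$, and $A\cap fS$ is an essential ideal of $fA$.
\item Given orthogonal idempotents $f_i\in C$ with supremum $1$ and elements $s_i\in S$, there is a unique $s\in S$ with $f_is=f_is_i$ for all $i$. We write $s=\sum^\perp f_is_i$. The set of all such sums with $s_i\in X$ is denoted by $O(X)$.
\item For a maximal ideal $\m$ of $C$, let $X_\m$ be the image of $O(X)$ in the \emph{stalk} $S_\m=S/\m S$. The rings $A_\m$ and $S_\m$ are prime, and $\bigcap_\m\m S=0$.
\item If $g$ is a multilinear integer polynomial and $X_1,\dots,X_k$ are additive subgroups of $S$, there are $x_i\in O(X_i)$ with $E[g(x_1,\dots,x_k)]=E[g(X_1,\dots,X_k)]$. Hence $g$ vanishes on $\prod_i(X_i)_\m$ if and only if this idempotent lies in $\m$.
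\end{enumerate}

Let $St_{2n}$ be the standard polynomial of degree $2n$. For $n\geq 2$ and a prime $p$, put
\begin{gather*}
e_1=1-E[St_2(A)],\qquad e_n=E[St_{2n-2}(A)]-E[St_{2n}(A)],\\
e_{n,p}=e_n(1-E[p\cdot 1]).
\end{gather*}
If $e_n\notin\m$, then by Posner's theorem $A_\m$ and $S_\m$ are orders in central simple algebras of degree $n$. These have characteristic $p$ if and only if $e_{n,p}\notin\m$. If $\m$ contains every $e_n$, then $A_\m$ and $S_\m$ satisfy no standard identity. By (Q1) and (Q2), $e_{n,p}\ne0$ if and only if $A$ has an ideal of type $(n,p)$. For the same reason $I_Z=A\cap e_1S$ is the largest central ideal of $A$, and $A/I_Z\cong(1-e_1)A$.

Write $S_n=e_nS$ and $C_n=e_nC$. The next lemma belongs to the classical theory of semiprime PI rings (cf.~\cite{as}).

\begin{lem}\label{pi}
$S_n$ is an Azumaya algebra, free of rank $n^2$ over $C_n$, and $S_n\subseteq Q_s(A)$. If $I$ is an essential ideal of $A$, then $e_nO(I)$ contains a basis of $S_n$ and a unit of $C_n$.
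\end{lem}

\begin{proof}
There is a multilinear integer polynomial $g(x_1,\dots,x_{n^2},\mathbf y)$, alternating in the $x_i$, that is central and not identically zero on every central simple algebra of degree $n$ \cite[Section 1.4]{row}. Checking in the stalks, we see that $g(S_n)\subseteq C_n$, that $E[g(I)]=E[g(S)]\geq e_n$, and that Cramer's rule
\[
g(x_1,\dots,x_{n^2},\mathbf y)s=\sum_i g(x_1,\dots,x_{i-1},s,x_{i+1},\dots,x_{n^2},\mathbf y)x_i
\]
holds in $S_n$. By (Q5) we can choose arguments in $e_nO(I)$ at which $g$ is a unit of $C_n$. The $x_i$ then span $S_n$, and they are independent because $g$ is alternating. Each stalk of $S_n$ is prime, of degree $n$ and of dimension $n^2$ over $C/\m$. It is therefore central simple, and $S_n$ is Azumaya. Finally, $Q_s(A)$ contains $C$. It also contains $O(A)$, since the essential ideal $\sum_i(A\cap f_iS)$ multiplies $\sum^\perp f_ia_i$ into $A$ on both sides.
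\end{proof}

We recall an observation of Herstein. If $U$ is a Lie ideal of $A$ and $J$ is the ideal generated by $[U,U]$, then
\begin{equation}\label{her}
J\subseteq U+U^2\qquad\text{and}\qquad [J,A]\subseteq U .
\end{equation}
This follows from $[u,v]a=[u,va]-v[u,a]$ and from the identity
\begin{equation}\label{cyc}
[ab,c]+[bc,a]+[ca,b]=0 .
\end{equation}
We also need a theorem of Lanski and Montgomery~\cite[Lemma 7]{lm}: \emph{in a prime ring which is not of type $(2,2)$, the bracket of two noncentral Lie ideals is noncentral}.

Call a Lie ideal $U$ of $A$ \emph{large} if $E[[U,A]]=1$. By (Q5), this means that $U_\m$ is noncentral in $A_\m$ for every $\m$.

\begin{lem}\label{large}
Assume that $e_1=e_{2,2}=0$, and let $U$ be a Lie ideal of $A$.
\begin{enumerate}[{\rm (i)}]
\item Essential ideals of $A$ are large. If $U$ is large, then $[U,U]$ is large and generates an essential ideal $J$, and $[J,J]\subseteq U$.
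\item If $U$ is large, $s\in S$ and $[s,U]\subseteq C$, then $s\in C$.
\item $\ov A$ is semiprime, and $\ov U$ is essential in $\ov A$ if and only if $U$ is large.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim follows from (Q1). The rest follows from the theorem of Lanski and Montgomery in each $A_\m$, together with \eqref{her}.

(ii) By (i) and (Q1), the identity $[[s,[x,y]],z]=0$ holds on $S$. So the image of $s$ in $S_\m$ lies in the Lie ideal $\{t\mid [t,S_\m^{(1)}]\subseteq Z(S_\m)\}$. Two applications of the same theorem show that this Lie ideal is central.

(iii) If $[U,U]\subseteq C$, then every $U_\m$ is central, so $\ov U=0$. Thus $\ov A$ is semiprime. If $U$ is large, then $\ov U$ has zero annihilator by (ii). Otherwise $A\cap(1-E[[U,A]])S$ is a nonzero ideal commuting with $U$, and it is not central because $e_1=0$.
\end{proof}

\section{From Lie quotients to associative quotients and back}

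Let $Q$ be an algebra of quotients of an arbitrary Lie algebra $L$, and let $R$ be the unital enveloping algebra of $L$. Call an $L$-module $X$ \emph{negligible} if, for each $\xi\in X$ and each nonzero $v\in Q$, there is $\alpha\in R$ with $\alpha\xi=0$ and $\alpha v\neq0$. These are the torsion modules of the hereditary torsion theory cogenerated by $Q$. Directly from the definition, they are closed under submodules, quotients, extensions and sums. A module killed by an ideal $I$ with $\Ann_L(I)=0$ is negligible, because $\Ann_Q(I)=0$.

Each cyclic submodule $Rp$ of $Q/L$ is killed by such an ideal, since $IR=RI$. The difficulty is that this ideal depends on $p$. In the next lemma $X^\Lambda$ is a direct product of copies of $X$, and tensor products are over $\Phi$, with the usual action of $L$.

\begin{lem}\label{tensor}
For any set $\Lambda$ and any $p_1,\dots,p_n\in Q/L$, the module $(Rp_1)^\Lambda\otimes Rp_2\otimes\dots\otimes Rp_n$ is negligible.
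\end{lem}

\begin{proof}
Call a tuple of modules $(X_1,\dots,X_n)$ \emph{bad} if $X_1^\Lambda\otimes X_2\otimes\dots\otimes X_n$ is not negligible. Direct products are exact, and tensor products are right exact and commute with direct sums. So a bad tuple admits the following replacements, which keep it bad.
\begin{enumerate}[(a)]
\item An entry with a finite filtration can be replaced by one of the factors.
\item An entry other than the first can be replaced by one of its cyclic submodules.
\end{enumerate}
Suppose that $(Rp_1,\dots,Rp_n)$ is bad. We claim that for each $k$ there is a bad tuple $(X_1,\dots,X_k,Rp_{k+1},\dots,Rp_n)$ in which $X_1,\dots,X_k$ are isomorphic to subquotients of a single cyclic submodule $Rp$ of $Q/L$. For $k=n$ this is a contradiction, since an ideal that kills $Rp$ kills the whole tensor product.

The case $k=1$ is trivial. Assume the claim for some $k<n$, and put $\ell=\{\alpha\in R\mid\alpha p=0\}$ and $r_0=p_{k+1}$. Suppose that the tuple is bad with $Rr_i$ in position $k+1$. The module $Rr_i/\ell r_i$ is a quotient of $R/\ell\cong Rp$, so we are done if it can replace $Rr_i$. If it cannot, then by (a) and (b) we can replace $Rr_i$ by $Rr_{i+1}$ for some $r_{i+1}\in\ell r_i$. We may thus assume that $r_0,\dots,r_{k+1}$ have been chosen in this way, and that $Rr_{k+1}$ is in position $k+1$.

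Put $Y_i=Rp\cap Rr_i$. The chain $Rp\supseteq Y_0\supseteq\dots\supseteq Y_{k+1}\supseteq0$ induces a filtration on each of $X_1,\dots,X_k$. By (a), we may assume that each of these $k$ modules is a subquotient of one factor of the chain. Among the $k+1$ factors $Y_i/Y_{i+1}$, at least one is then unused. For that index $i$, each $X_j$ is a subquotient of $Rp/Y_i$ or of $Y_{i+1}$.

Now let $p'=p+r_i$. The module $Rp'$ maps onto $(Rp+Rr_i)/Rr_i\cong Rp/Y_i$. It also contains $\ell p'=\ell r_i$, hence $Rr_{i+1}$, and hence both $Y_{i+1}$ and $Rr_{k+1}$. So the first $k+1$ entries are subquotients of $Rp'$, as required.
\end{proof}

\begin{thm}\label{left}
Let $Q$ be an algebra of quotients of a Lie algebra $L$. For every $\nu\in A(Q)$ and every nonzero $v\in Q$, there is $\alpha\in A_Q(L)$ with $\alpha\nu\in A_0$ and $\alpha(v)\neq0$. In particular, $A(Q)$ is a left quotient algebra of $A_0$.
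\end{thm}

\begin{proof}
Let $Q$ act pointwise on the module of all functions $L\to Q$. Let $H_0$ consist of the functions with values in $L$. For $n\geq1$, let $H_n$ be the span of the functions
\begin{equation}\label{words}
\ad q_m\cdots\ad q_2\circ f,\qquad 1\leq m\leq n,\quad q_i\in Q,\quad f\colon L\to L+Rq_1 .
\end{equation}
These form an increasing chain of $L$-submodules, and $[Q,H_n]\subseteq H_{n+1}$ for $n\geq0$. Consequently, a function \eqref{words} with $m=n$ lies in $H_{n-1}$ if $f\in H_0$ or if one of $q_2,\dots,q_n$ lies in $L$. It follows that $H_n/H_{n-1}$ is a sum of homomorphic images of modules of the form considered in Lemma~\ref{tensor}, with $\Lambda=L$. Hence $H_n/H_0$ is negligible for every $n$.

The restriction of $\nu$ to $L$ lies in some $H_n$. So there is $\beta\in R$ with $\beta\nu(L)\subseteq L$ and $\beta v\neq0$. Choose $x\in L$ with $[x,\beta v]\neq0$, and let $\alpha$ be the operator by which $x\beta$ acts on $Q$. This proves the first assertion. Given $0\neq\mu\in A(Q)$, we may take $v$ in the image of $\mu$, and then $\alpha\mu\neq0$ and $\alpha\nu\in A_0$. This is the second assertion.
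\end{proof}

\begin{rem}\label{examples}
For an ideal $I$ of $L$, let $\widetilde I$ be the ideal of $A_Q(L)$ generated by $\ad I$. By~\cite[Theorem 2.8]{ps}, an extension $Q$ of a semiprime $L$ is an algebra of quotients if and only if the following holds.

\smallskip
$(*)$ $Z(Q)=0$, and for each nonzero $\mu\in A(Q)$ there is an ideal $I$ with $\Ann_L(I)=0$, $\mu\widetilde I\subseteq A_0$ and $0\neq\widetilde I\mu\subseteq A_0$, and also with $\mu\widetilde I(L)\neq0$ if $\mu=\ad q$.
\smallskip

Neither implication holds for general $L$. If $L=Q$ is nonabelian of dimension two and $q$ spans $[L,L]$, the last requirement in $(*)$ fails.

For the converse, let $F$ be a field of characteristic zero, let $\mathfrak b$ be the Lie algebra of upper triangular $2\times2$ matrices, and put $h=1+E_{12}\in\mathfrak b$ and $V=F^3\otimes F^2$. Consider
\[
L=(\mathfrak{so}_3\oplus Fh)\ltimes V\ \subseteq\ N=(\mathfrak{sl}_3\oplus F1\oplus Fh)\ltimes V\ \subseteq\ Q=(\mathfrak{sl}_3\oplus\mathfrak b)\ltimes V .
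\]
Here $N$ and $V$ are ideals of $Q$. The ideal $I=Fh+V$ of $L$ satisfies $\Ann_Q(I)=0$ and $\widetilde I(N)=\widetilde I(L)=V$. So $I$ meets the requirements of $(*)$ unless $\mu=\ad q$ with $q\in V$. In that case the ideal $L$ meets them, since $[q,\mathfrak{so}_3]\neq0$. Now take $q=(a,E_{11})\in\mathfrak{sl}_3\oplus\mathfrak b$, with $a$ symmetric and nonzero. If $K$ is an ideal of $L$ with $[K,q]\subseteq L$, its image in $L/V$ contains neither $\mathfrak{so}_3$ nor $h$. Thus $K\subseteq V$ and $\Ann_L(K)\neq0$, so $Q$ is not an algebra of quotients of $L$.
\end{rem}

We now start from the associative side.

\begin{thm}\label{range}
Let $A$ be a semiprime associative algebra, and let $Q$ be a subalgebra of $Q^l_{\max}(A)$ containing $A$. Then $Q^{(-)}/Z(Q)$ is an algebra of quotients of $A^{(-)}/Z(A)$ if and only if $Q\subseteq Q_s(A)$.
\end{thm}

\begin{proof}
Let $I$ be an essential ideal, and let $s\in S$ satisfy $[s,I]\subseteq C$. By (Q1), $[s,S]\subseteq C$. For $x\in S$, both $c=[s,x]$ and $sc=[s,sx]$ are central, so $c^2=[sc,x]=0$ and $c=0$. Thus $s\in C$. Now if $q\in Q_s(A)\setminus C$ and $Iq+qI\subseteq A$, this shows that $\ov I$ has zero annihilator and that $0\neq[\ov I,\ov q]\subseteq\ov A$. Hence the condition is sufficient.

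Conversely, let $\ov Q$ be an algebra of quotients of $\ov A$, let $q\in Q\setminus C$, and put $g=1-e_1-e_2$. By Lemma~\ref{pi} it suffices to show that $gq\in Q_s(A)$. Choose a Lie ideal $U$ of $A$ such that $\ov U$ has zero annihilator and $[q,U]\subseteq A+C$. Then $[q,U^{(1)}]\subseteq A$. By \eqref{her}, $[q,J]\subseteq A$, where $J$ is the ideal generated by $U^{(2)}$.

The ideal $A\cap(1-E[[U,A]])S$ commutes with $U$, so it is central. Hence $E[[U,A]]\geq g$, that is, $gU$ is large in $gA$. By Lemma~\ref{large}, $gJ$ is essential in $gA$. Therefore
\[
K=J(A\cap gS)+(A\cap(1-g)S)
\]
is an essential ideal of $A$, and $[gq,K]\subseteq A$. Let $H$ be a dense left ideal with $Hgq\subseteq A$. Then $I=HK\subseteq K$ is an essential ideal, and
\[
Igq\subseteq HgqK+H[K,gq]\subseteq A,\qquad gqI\subseteq Igq+[gq,K]\subseteq A .\qedhere
\]
\end{proof}

\section{Lie derivations and the maximal algebra of quotients}

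By a \emph{Lie derivation} of a Lie subring $U$ of $S$ we mean an additive map $\delta\colon U\to S/C$ with $\delta[u,v]=[\delta u,v]+[u,\delta v]$. We first study two extreme cases, matrix algebras and prime rings with no identity. The first is classical, and we include a proof that covers all characteristics.

\begin{lem}\label{matrices}
Let $F$ be a field of characteristic $p\geq0$, let $n\geq2$ with $(n,p)\neq(2,2)$, and let $\g$ be the central simple Lie algebra $\mathfrak{psl}_n(F)$. Then $\Der_F(\g)/\ad M_n(F)$ has dimension $6$ if $(n,p)$ is $(3,3)$ or $(4,2)$, and is zero otherwise.
\end{lem}

\begin{proof}
Both $\g$ and $\Der_F(\g)$ are graded by the root lattice in $\mathbb Z^n$. Let $D\neq0$ be a derivation of degree $\gamma$. For a traceless diagonal matrix $h$,
\begin{equation}\label{weight}
\gamma(h)D=[\ad h,D]=-\ad(Dh).
\end{equation}
So $D$ is inner unless all the coordinates of $\gamma$ are congruent modulo $p$, which we now assume.

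If $\gamma=0$, then $D$ kills the diagonal by \eqref{weight}. After subtracting $\ad t$ for a suitable diagonal matrix $t$, it kills each $E_{i,i+1}$. It then kills each $E_{i+1,i}$, because $[E_{i,i+1},E_{i+1,i}]\neq0$ in $\g$. These elements generate $\g$, so the original $D$ equals $\ad t$.

Let $\gamma\neq0$. Since $D(E_{ij})\neq0$ for some $i\neq j$, the nonzero coordinates of $\pm\gamma$ are, up to order, $(1,-1)$, $(2,-2)$, $(2,-1,-1)$ or $(1,1,-1,-1)$. The first pattern forces $(n,p)=(2,2)$. The second forces $p=2$, so $n\geq3$. In this case $D$ kills all off-diagonal matrix units except possibly one, $E_{ji}$, and $E_{ji}=[E_{jk},E_{ki}]$ gives $D=0$. The last two patterns force $(n,p)=(3,3)$ and $(n,p)=(4,2)$ respectively.

In each of these two cases there are six possible degrees, none of which occurs in $\ad M_n(F)$. They are permuted transitively by permutation matrices and the automorphism $x\mapsto-x^t$. So it suffices to show that the derivations of degree $(2,-1,-1)$, respectively $(1,1,-1,-1)$, form a space of dimension one.

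Use block matrices with diagonal blocks of sizes $n-2$ and $2$. By degrees, $D$ kills every $E_{ij}$, $i\ne j$, outside the lower left block, and so it commutes with the corresponding $\ad E_{ij}$. Hence $D$ is determined by $D(E_{n1})$, which lies in a one-dimensional root space. For existence, define
\[
D\begin{pmatrix}X&Y\\ Z&W\end{pmatrix}=\begin{pmatrix}0&Z^\sharp\\0&0\end{pmatrix},
\]
where $Z^\sharp=(-z_2,z_1)$ for $Z=(z_1,z_2)^t$ if $n=3$, and $Z^\sharp$ is the adjugate of $Z$ if $n=4$. The derivation rule amounts to two conditions. The first is that $(WZ-ZX)^\sharp=XZ^\sharp-Z^\sharp W$ when $\tr X+\tr W=0$. In the given characteristics, this follows from the formula $(\tr W)1-W$ for the adjugate of a $2\times2$ matrix. The second is that
\[
\operatorname{diag}(Z^\sharp Z_1-Z_1^\sharp Z,\ ZZ_1^\sharp-Z_1Z^\sharp)
\]
be a scalar matrix. With $\omega=\tr(Z^\sharp Z_1)$, it equals $\operatorname{diag}(2\omega,-\omega,-\omega)=-\omega1$ if $n=3$, and $\omega1$ if $n=4$.
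\end{proof}

Suppose now that $A$ is prime and satisfies no standard identity. A function $A^m\to S$ is \emph{of left type} if it has the form $\sum_jx_jF_j+\lambda$, where $F_j$ does not depend on $x_j$ and $\lambda$ takes values in $C$. No additivity is assumed. By Beidar's theorem, $A$ is a $d$-free subset of $S$ for every $d$ (\cite{bei}, \cite[Theorem 5.11]{bcm}). This holds in any characteristic and includes the following two statements.
\begin{enumerate}[(F1)]
\item If a function $\sum_jx_jF_j+\lambda$ of left type is zero, then every $F_j$ is zero.
\item If $\sum_iG_ix_i$ is of left type, and $G_i$ does not depend on $x_i$, then each $G_i$ is of left type in the remaining variables.
\end{enumerate}
Both apply equally to each nonzero ideal of $A$, by (Q1).

\begin{prop}\label{prime}
Let $A$ be a prime ring satisfying no standard identity, and let $\delta\colon[A,A]\to S/C$ be a Lie derivation. Let $J$ be the ideal generated by $A^{(3)}$. Then there is a derivation $d\colon J\to S$ with $\ov{d(x)}=\delta(x)$ for all $x\in J\cap[A,A]$.
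\end{prop}

\begin{proof}
Put $U=[A,A]$, and fix a representative $u'\in S$ of $\delta(u)$ for each $u\in U$. For $s\in A$, the map $D_s(x)=\delta[s,x]-[s,\delta x]$ is again a Lie derivation of $U$. Call a Lie derivation \emph{inner} if it has the form $x\mapsto\ov{[q,x]}$ with $q\in S$. By Lemma~\ref{large}(ii), $\ov q$ is then unique.

\emph{Step 1: $D_s$ is inner for $s\in J$.} This is clear for $s\in U$. By \eqref{her} and additivity, it remains to treat $s=ab$, where
\[
a=[[w_1,w_2],[w_3,w_4]],\qquad b=[[w_5,w_6],[w_7,w_8]] .
\]
For arbitrary $a,b\in U$, define the Lie derivation $T_{a,b}(x)=D_{ab}(x)-\ov{[a'b+ab',x]}$. Applying $\delta$ to \eqref{cyc}, and subtracting the linearization of \eqref{cyc} in the direction $(a',b',c')$, we get
\[
T_{a,b}(c)+T_{b,c}(a)+T_{c,a}(b)=0\qquad(a,b,c\in U).
\]
Take $a,b$ as above and $c=[[y,z],[y_1,z_1]]$, and let $t(x)\in S$ represent $T_{a,b}(x)$. Expanding each term once by the derivation rule gives $\sum_{k=1}^6[G_k,u_k]\in C$. Here $u_1,\dots,u_6$ are the six innermost commutators, and $G_k$ does not depend on the two variables in $u_k$. For $u_6=[y_1,z_1]$ we have $G_6=t([y,z])$.

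Thus $\sum_kG_ku_k$ is of left type in the twelve variables. Its right coefficient at $z_1$ is $t([y,z])y_1$. Two applications of (F2) show that $t([y,z])$ is of left type, say
\begin{equation}\label{lefttype}
t([y,z])=\sum_jw_jF_j(y,z)+yP(z)+zP_1(y)+\lambda(y,z),
\end{equation}
where we suppress the dependence on $w_1,\dots,w_8$.

Put $x=[y,z]$ and $v=[y_1,z_1]$. Since $T_{a,b}$ is a Lie derivation,
\[
t([x,v])-t(x)v+t(v)x+vt(x)-xt(v)\in C .
\]
Expand the first three terms by \eqref{lefttype}. The expression becomes one of left type in the twelve variables, and (F1), applied to the coefficient of $y$, yields
\begin{equation}\label{P}
P(z)v=z\big(P(v)-t(v)+\lambda(y_1,z_1)\big).
\end{equation}
Now fix $w_1,\dots,w_8$. If $q\in S$ and $qU=0$, then $qAU=0$, so $q=0$. Hence \eqref{P} shows that $P\colon A\to S$ is a map of left $A$-modules. By (Q1), $P(z)=zp$ for some $p\in S$. Then \eqref{P} gives $t(v)=[v,p]+\lambda(y_1,z_1)$. So $T_{a,b}$ is inner, and so is $D_{ab}$.

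\emph{Step 2: construction of $d$.} For $s\in J$ choose $f(s)\in S$ such that
\[
\delta[s,x]=\ov{[f(s),x]}+[s,\delta x]\qquad(x\in U).
\]
By uniqueness, $\ov f$ is additive and agrees with $\delta$ on $J\cap U$. Applying $\delta$ to $[[s,s_1],x]=[s,[s_1,x]]-[s_1,[s,x]]$ shows that $\ov f$ is a Lie derivation of $J$.

For $x,y\in J$ let $G(x,y)=f(xy)-f(x)y-xf(y)$. As before, \eqref{cyc} gives
\[
[G(x,y),z]+[G(y,z),x]+[G(z,x),y]\in C .
\]
By (F2), $G(x,y)=x\rho(y)+y\rho_1(x)+\kappa(x,y)$, with $\kappa$ central. Since $G(x,y)-G(y,x)\in C$, (F1) gives $\rho_1=\rho$. Substitute this expression in the identity
\[
G(xy,z)+G(x,y)z-G(x,yz)-xG(y,z)=0 .
\]
The result is of left type, with coefficients $[\rho(x),z]$ at $y$ and $\rho(xy)+\kappa(x,y)$ at $z$. Both vanish by (F1). So $\rho$ is central, and $d=f+\rho$ satisfies $\ov d=\ov f$ and $d(xy)=d(x)y+xd(y)$. Finally, $\eta(x,y)=d(x+y)-d(x)-d(y)$ is central, and so is $\eta(x,y)z=\eta(xz,yz)$ for every $z\in J$. As $C$ is a field and $J$ is not central, $\eta=0$.
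\end{proof}

We return to semiprime algebras. Let $\Der_m(A)$ be the Lie algebra of those derivations of the $\Phi$-algebra $S$ that map some essential ideal of $A$ into $A$. By (Q1), this is the algebra of derivations defined on essential ideals that was studied in~\cite{bpss}. Put $e=e_{3,3}+e_{4,2}$.

In the next three lemmas we assume that $e_1=e_{2,2}=0$. We fix an essential ideal $I$ of $A$, put $U=[I,I]$, and fix a $\Phi$-linear Lie derivation $\delta\colon U\to\ov A$. For $u\in U$, let $u'\in A$ represent $\delta(u)$.

\begin{lem}\label{extend}
$\delta$ extends to a Lie derivation $\delta\colon O(U)\to\ov{O(A)}$ that commutes with the idempotents of $C$.
\end{lem}

\begin{proof}
Let $f\in C$ be an idempotent and let $u\in U$ satisfy $fu=0$. The ideal $K=I\cap fS$ is essential in $fA$, and $\delta(K^{(2)})\subseteq\ov{fS}$ by the derivation rule. For $v\in K^{(2)}$ we thus have $[u,v]=0$ and $[u,\delta v]=0$, whence $[\delta u,v]=0$. Lemma~\ref{large}, applied to $fA$, gives $f\delta(u)=0$.

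It follows that we may define $\delta(\sum^\perp f_iu_i)$ to be the class of $\sum^\perp f_iu_i'$. Indeed, if $\sum^\perp f_iu_i=\sum^\perp g_jv_j$, then $f_ig_j(u_i'-v_j')\in C$ for all $i,j$, so the two candidates differ by a central element. The required identities are checked in the same way, on a common refinement of the families involved.
\end{proof}

For $n\geq2$ put $\s_n=\ov{[S_n,S_n]}$, $Z_n=C\cap e_nO(A)$ and $V_n=[e_nO(I),e_nO(I)]$. Then $V_n$ is a $Z_n$-module with $e_nU\subseteq V_n\subseteq O(U)$, and $C_nV_n=[S_n,S_n]$ by Lemma~\ref{pi}. Given $c\in C_n$, apply that lemma to an essential ideal $K$ with $cK\subseteq A$. We get $z\in Z_n$, invertible in $C_n$, with $cz\in Z_n$. Hence $C_n$ and $[S_n,S_n]$ are the localizations of $Z_n$ and $V_n$ at the set of elements of $Z_n$ that are invertible in $C_n$.

\begin{lem}\label{component}
Let $n\geq2$.
\begin{enumerate}[{\rm (i)}]
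\item $\s_n$ is perfect with centroid $C_n$, and $\Der_C(\s_n)/\ad S_n\cong(eC_n)^6$.
\item There are a derivation $d_n$ of the ring $S_n$ and $D_n\in\Der_C(\s_n)$ such that $\delta(x)=\ov{d_n(x)}+D_n(\ov x)$ for all $x\in V_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Over the regular ring $C_n$, finitely generated projective modules are closed under kernels, images, cokernels and $\mathrm{Hom}$. These operations commute with passage to a stalk and with extension of its field of scalars. After such an extension $\s_n$ becomes $\mathfrak{psl}_n$. The claims now follow from Lemma~\ref{matrices}, as a finitely generated projective module of constant rank over a commutative regular ring is free.

(ii) For $z\in Z_n$ and $x\in V_n$, put $\varphi_z(x)=\delta(zx)-z\delta(x)$. Then
\[
\varphi_z[x,y]=[\varphi_zx,y]=[x,\varphi_zy]\qquad(x,y\in V_n).
\]
If $\sum c_ix_i\in C$, with $c_i\in C_n$ and $x_i\in V_n$, it follows that $[\sum c_i\varphi_z(x_i),V_n]=0$. Since $V_n$ spans $[S_n,S_n]$, Lemma~\ref{large}(ii) gives $\sum c_i\varphi_z(x_i)=0$. So $\varphi_z$ induces a $C$-linear map on $\s_n$. This map takes values in $\s_n$, because $\s_n$ is perfect, and it belongs to the centroid. Hence
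\[
\delta(zx)=z\delta(x)+\partial(z)\ov x
\]
for a unique $\partial(z)\in C_n$. By uniqueness $\partial\colon Z_n\to C_n$ is a derivation, and it extends to the localization $C_n$.

Next, $\partial$ extends to a derivation $d_n$ of $S_n$ (cf.~\cite{bk}). Indeed, let $\partial$ act on the coordinates with respect to a basis of $S_n$. Then $\partial(xy)-\partial(x)y-x\partial(y)$ is a $C_n$-bilinear Hochschild cocycle. As $S_n$ is separable, we can remove it by adding a $C_n$-linear map.

The Lie derivation $\delta-\ov{d_n}$ of $V_n$ is $Z_n$-linear, so it extends to a $C_n$-linear Lie derivation of $[S_n,S_n]$. This kills the central elements, by Lemma~\ref{large}(ii). Since $\s_n$ is perfect, it induces the required $D_n$.
\end{proof}

\begin{lem}\label{glue}
Suppose that for every $n\geq2$ there is a derivation $d_n$ of the ring $S_n$ with $e_n\delta(u)=\ov{d_n(e_nu)}$ for all $u\in U$. Then there is $d\in\Der_m(A)$ with $\delta(u)=\ov{d(u)}$ for all $u\in I^{(5)}$.
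\end{lem}

\begin{proof}
We work in the algebra $A+\varepsilon A$ of dual numbers, where $\varepsilon^2=0$. Let $\Gamma$ be the subring generated by the elements
\[
[u+\varepsilon u',\,v+\varepsilon v'],\qquad u,v\in I^{(3)} .
\]
These do not depend on the representatives chosen, and $\Gamma$ is a $\Phi$-subalgebra. We claim that $\varepsilon s\in\Gamma$ implies $s=0$. By (Q4), it suffices to show that $s\in\m S$ for every $\m$.

If $e_n\notin\m$ for some $n$, note that $e_n\Gamma$ lies in the subring $\{x+\varepsilon d_n(x)\mid x\in S_n\}$. Hence $e_ns=0$ and $s\in\m S$.

If $\m$ contains every $e_n$, then $B=I_\m$ is a nonzero ideal of $A_\m$. So $B$ is prime, satisfies no standard identity, and has the same maximal left quotient ring as $A_\m$. By Lemma~\ref{extend}, $\delta$ induces a Lie derivation $[B,B]\to A_\m/Z(A_\m)$. Proposition~\ref{prime} lifts it on $B^{(3)}$ to a derivation $d_\m$ of an ideal containing $B^{(3)}$. The image of $\Gamma$ therefore consists of elements $x+\varepsilon d_\m(x)$, and again $s\in\m S$.

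By the claim, $\Gamma$ is the graph of a derivation $d$ from the subalgebra generated by $I^{(4)}$ into $A$, and $\ov d=\delta$ on $I^{(4)}$. By \eqref{her} and Lemma~\ref{large}, this subalgebra contains the essential ideal generated by $I^{(5)}$. The restriction of $d$ to that ideal extends to $S$ by (Q1).
\end{proof}

\begin{thm}\label{main}
Let $A$ be a semiprime associative algebra. Then $A^{(-)}/Z(A)$ is semiprime if and only if $e_{2,2}=0$. In that case there is an exact sequence of $\Phi$-modules
\[
0\longrightarrow\Der_m(A/I_Z)\stackrel{\theta}{\longrightarrow}Q_m(A^{(-)}/Z(A))\longrightarrow\big((e_{3,3}+e_{4,2})C\big)^6\longrightarrow0,
\]
where $\theta$ is the homomorphism of Lie algebras given by reduction modulo the centre.
\end{thm}

\begin{proof}
In a quaternion algebra of characteristic $2$, the elements $[[x,y],[z,w]]$ are central, while the elements $[x,y]$ are not all central. So if $e_{2,2}\neq0$ and $K=A\cap e_{2,2}S$, passage to the stalks shows that $\ov{[K,K]}$ is a nonzero abelian ideal of $\ov A$.

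Assume that $e_{2,2}=0$. Replacing $A$ by $A/I_Z\cong(1-e_1)A$ changes neither $\ov A$ nor $eC$, so we may also assume that $e_1=0$. By Lemma~\ref{large}, $\ov A$ is semiprime. Moreover, the ideals $\ov{I^{(k)}}$ with $I$ essential in $A$ are essential in $\ov A$, and every essential ideal of $\ov A$ contains some $\ov{[I,I]}$.

If $d\in\Der_m(A)$ maps the essential ideal $I$ into $A$, it induces a derivation $\ov I\to\ov A$, whose class is $\theta(d)$. Clearly $\theta$ is a homomorphism of Lie algebras. If $\theta(d)=0$, then $d(U)\subseteq C$ for some large Lie ideal $U$, so $d([U,U])=0$. By \eqref{her}, $d$ vanishes on the essential ideal generated by $U^{(2)}$, and so $d=0$. Thus $\theta$ is injective.

Put $\s=\ov{[eS,eS]}=e\s_3\oplus e\s_4$. We define a $\Phi$-linear map $\iota\colon\Der_C(\s)\to Q_m(\ov A)$. Since $[eS,eS]$ is a projective direct summand of $eS$, each $D\in\Der_C(\s)$ is induced by a $C$-linear map $eS\to eS$. As $eS$ is Azumaya, this map has the form $x\mapsto\sum p_ixq_i$, with $p_i,q_i\in eS\subseteq Q_s(A)$. Choose an essential ideal $K$ with $p_iK+Kq_i\subseteq A$ for all $i$. Then $\ov u\mapsto D(e\ov u)$ is a derivation from $\ov{[K^2,K^2]}$ into $\ov A$, and we let $\iota(D)$ be its class. We claim that
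\begin{equation}\label{sum}
Q_m(\ov A)=\operatorname{im}\theta+\operatorname{im}\iota
\qquad\text{and}\qquad
\iota^{-1}(\operatorname{im}\theta)=\ad(eS).
\end{equation}

An element of $Q_m(\ov A)$ is represented by a $\Phi$-linear Lie derivation $\delta\colon[I,I]\to\ov A$, with $I$ essential. Take $d_n$ and $D_n$ as in Lemma~\ref{component}(ii), and put $D=eD_3\oplus eD_4$. By Lemma~\ref{component}(i), $(1-e)D_n\in\ad S_n$ for every $n$. So, after shrinking $I$, the Lie derivation $\delta-\iota(D)$ satisfies the hypothesis of Lemma~\ref{glue}. Its class therefore lies in $\operatorname{im}\theta$, which proves the first equality.

For $s\in eS$ we have $\iota(\ad s)=\theta(\ad s)$. Conversely, let $\iota(D)=\theta(d)$. Then $\ov{d(u)}=D(e\ov u)$ on $[I,I]$ for some essential ideal $I$. Both sides commute with the idempotents of $C$, so the equality holds on $O([I,I])$, and in particular on $V_n$ for $n=3,4$. Since $D$ is $C$-linear, we get $d(z)\ov{V_n}=0$ for $z\in Z_n$. As $\s_n$ is a faithful $C_n$-module, $d$ vanishes on $Z_n$, and hence on $C_n$. A $C_n$-linear derivation of the Azumaya algebra $S_n$ is inner. Since $\ov{V_n}$ spans $\s_n$, it follows that $D\in\ad(eS)$.

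By \eqref{sum}, the cokernel of $\theta$ is $\Der_C(\s)/\ad(eS)$. This is isomorphic to $(eC)^6$ by Lemma~\ref{component}(i).
\end{proof}

The algebras of quotients in~\cite[Theorem 2.12]{ps} are recovered inside $Q_m(A^{(-)}/Z(A))$ as $\theta(\ad Q)$. The theorem also gives the exact extent to which the description in~\cite{bpss} is valid.

\begin{cor}\label{iso}
Let $A$ be a semiprime associative algebra. The following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $A^{(-)}/Z(A)$ is semiprime, and $\theta\colon\Der_m(A/I_Z)\to Q_m(A^{(-)}/Z(A))$ is an isomorphism.
\item $A$ has no ideal of type $(2,2)$, $(3,3)$ or $(4,2)$.
\end{enumerate}
In particular, {\rm (i)} holds whenever $A$ is $6$-torsion free.\qed
\end{cor}

We end with the case of simple rings, where characteristic $2$ is now allowed (cf.~\cite{bc}).

\begin{cor}
Let $A$ be a simple noncommutative ring that is not of type $(2,2)$, $(3,3)$ or $(4,2)$. Then every derivation of the Lie ring $[A,A]/([A,A]\cap Z(A))$ is induced by a unique derivation of $A$.
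\end{cor}

\begin{proof}
Take $\Phi=\mathbb Z$. The only essential ideal of $A$ is $A$ itself, so $\Der_m(A)=\Der(A)$ and $\ov{[A,A]}$ is the smallest essential ideal of $\ov A$. Now apply Corollary~\ref{iso}.
\end{proof}

\end{document}
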